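\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Self-similar solutions for Hardy-H\'enon equations]{An elementary classification of global self-similar solutions for Hardy-H\'enon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given for the classification, due to Iagar, S\'anchez and Sarri\'on-Pedralva, of the global self-similar solutions to
$$
u_t=\Delta u^m+|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
$$
where $m\geq1$ and $\sigma>\max\{-2,-N\}$. Between the Fujita and the Sobolev exponents, small profiles decay like $|x|^{-(\sigma+2)/(p-m)}$, and there is a profile with compact support (if $m>1$) or with a Gaussian tail (if $m=1$). From the Sobolev exponent on, all profiles have the algebraic decay. The proof rests on one flux identity and one energy identity. It uses no phase space analysis, and it treats all dimensions and both signs of $\sigma$ at once. It also gives the exact Gaussian tail, including a power factor which is missing from the original statement.
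\end{abstract}

\maketitle

\section{Introduction}

The \emph{parabolic Hardy-H\'enon equation}
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
combines linear ($m=1$) or porous medium ($m>1$) diffusion with a source whose weight grows at infinity if $\sigma>0$ and is singular at the origin if $\sigma<0$. Two numbers organize its theory, the Fujita and the Sobolev exponents
$$
p_F(\sigma)=m+\frac{\sigma+2}{N}, \qquad
p_S(\sigma)=\begin{cases}\frac{m(N+2\sigma+2)}{N-2}, & N\geq3,\\ \infty, & N\in\{1,2\}.\end{cases}
$$
Extending the work of Fujita \cite{Fu66}, Qi \cite{Qi98} proved that all nontrivial non-negative solutions blow up if $m<p\leq p_F(\sigma)$, and that a positive global solution exists if $p>p_F(\sigma)$. As we are concerned with global solutions, we assume throughout that
\begin{equation}\label{range}
N\geq1, \quad m\geq1, \quad \sigma>\max\{-2,-N\}, \quad p>p_F(\sigma).
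\end{equation}

\medskip

\noindent\textbf{Self-similar solutions.} The radial solutions which respect the scaling of Eq. \eqref{eq1} have the form $u(x,t)=t^{-\alpha}f(\xi)$, $\xi=|x|t^{-\beta}$, where
$$
\alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)}>0, \qquad \beta=\frac{p-m}{\sigma(m-1)+2(p-1)}>0,
$$
and
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}

For $m=1$ and $\sigma=0$, the slowly and the rapidly decaying solutions to Eq. \eqref{ODE} were found and described in \cite{HW82, W86, PTW86}, and the positive rapidly decaying one was shown to be unique in \cite{Y96, DH98}. Hirose \cite{Hi08} studied the weighted semilinear equation for $N\geq3$ in a restricted range of $\sigma$. For $m>1$ and $\sigma=0$ we refer to \cite[Chapter IV]{S4}, and for the analogous problem with $p$-Laplacian diffusion to Bidaut-V\'eron \cite{BV06}.

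The weighted problem in the range \eqref{range} was treated by Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS26}; see \cite{BM26, ISS26b} for later work involving these solutions. Their proof, the only one we know in this generality, turns Eq. \eqref{ODE} into a three-dimensional quadratic system. It analyzes the critical points of this system on the Poincar\'e hypersphere, several of which are not hyperbolic, and it takes a number of steps from earlier papers. Our purpose is to prove the same classification directly. We use only the contraction principle, continuous dependence for regular differential equations, and calculus.

\medskip

\noindent\textbf{Main results.} For $A>0$, let $f(\cdot;A)$ be the solution to Eq. \eqref{ODE} such that
\begin{equation}\label{ic}
f(0)=A, \qquad \lim_{\xi\to0}\xi^{N-1}(f^m)'(\xi)=0,
\end{equation}
considered up to its first zero. We check in Section \ref{sec.ivp} that it exists, is unique, and is the profile denoted by the same symbol in \cite{ISS26}. We begin with the \textbf{semilinear case}.

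\begin{theorem}\label{th.heat}
Assume \eqref{range} with $m=1$.
\begin{enumerate}
\item If $p<p_S(\sigma)$, there is $A^*\in(0,\infty)$ such that $f(\cdot;A^*)$ is positive and
\begin{equation}\label{gauss}
\lim_{\xi\to\infty}\xi^{N-(\sigma+2)/(p-1)}e^{\xi^2/4}f(\xi;A^*)=K\in(0,\infty),
\end{equation}
while, for each $A\in(0,A^*)$, the profile $f(\cdot;A)$ is positive and
\begin{equation}\label{slow1}
\lim_{\xi\to\infty}\xi^{(\sigma+2)/(p-1)}f(\xi;A)=L(A)\in(0,\infty).
\end{equation}
\item If $N\geq3$ and $p\geq p_S(\sigma)$, then $f(\cdot;A)$ is positive and satisfies \eqref{slow1} for each $A>0$.
\end{enumerate}
\end{theorem}

In the \textbf{quasilinear case}, an interface takes the place of the Gaussian tail.

\begin{theorem}\label{th.pme}
Assume \eqref{range} with $m>1$.
\begin{enumerate}
\item If $p<p_S(\sigma)$, there are $A^*,\xi_0\in(0,\infty)$ such that
\begin{equation}\label{compact}
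f(\cdot;A^*)>0 \ \text{on} \ [0,\xi_0), \qquad f(\xi_0;A^*)=(f^m)'(\xi_0;A^*)=0,
\end{equation}
while, for each $A\in(0,A^*)$, the profile $f(\cdot;A)$ is positive and
\begin{equation}\label{slow}
\lim_{\xi\to\infty}\xi^{(\sigma+2)/(p-m)}f(\xi;A)=L(A)\in(0,\infty).
\end{equation}
\item If $N\geq3$ and $p\geq p_S(\sigma)$, then $f(\cdot;A)$ is positive and satisfies \eqref{slow} for each $A>0$.
\end{enumerate}
\end{theorem}

These are \cite[Theorems 1.1 and 1.2]{ISS26}, with the one correction explained next. The algebraic decay in item (1) is stated there on some interval $(0,A_*)$ with $A_*<A^*$. Here every $A_*\in(0,A^*)$ will do.

\medskip

\noindent\textbf{Remark. The Gaussian tail.} In \cite[Theorem 1.1]{ISS26} the limit \eqref{gauss} is printed without the power of $\xi$. In that form it holds for no profile: since $N>(\sigma+2)/(p-1)$, Lemmas \ref{lem.slow} and \ref{lem.fast} below show that $e^{\xi^2/4}f(\xi;A)$ tends either to infinity or to zero whenever $f(\cdot;A)$ stays positive. The argument of \cite[Lemma 2.8]{ISS26} gives $\xi^{-2}\ln f(\xi)\to-1/4$, and \eqref{gauss} sharpens this. For $\sigma=0$, \eqref{gauss} is the classical formula, see \cite{PTW86} and \cite[Section 1]{BV06}.

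\medskip

\noindent\textbf{The method and its precedents.} We first prove that $\xi^{(\sigma+2)/(p-m)}f(\xi;A)$ is bounded uniformly in $\xi$ and $A$ (Lemma \ref{lem.bound}). As a result, the flux $\xi^{N-1}(f^m)'+\beta\xi^Nf$ increases beyond an explicit radius, and the profile decays algebraically exactly when the flux is positive somewhere beyond that radius. This condition is open in $A$. Positive profiles also satisfy a lower bound on the flux which is preserved under limits (Lemma \ref{lem.flux}). Hence the first profile which fails to decay algebraically cannot cross zero transversally, and it is the special profile we look for. In particular, we never need continuous dependence at a zero of $f$, where the equation degenerates if $m>1$.

Several ingredients are borrowed. The flux and its rescaled version are the analogues of the functions $J_N$ and $J_\alpha$ in \cite[Section 2]{BV06}, where the flux also serves to construct the profiles and to prove that the small ones are positive. The logarithmic variables and their energy go back to Emden and Fowler \cite{Fo31}, and Proposition \ref{prop.zero} is the radial case of a classical Liouville theorem (see \cite{Fo31, GS81}), which we reprove. Shooting between the stationary equation and the regime of small data is the strategy of the works on $\sigma=0$ quoted above and of \cite{ISS26}. The function $\xi^{(\sigma+2)/(p-m)}f$ is used in \cite{ISS26} as well, and for $p=p_S(\sigma)$ the zero level of our energy is the cylinder considered there. Our contribution is the observation that Lemmas \ref{lem.bound} and \ref{lem.flux} can replace the phase space analysis.

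\section{A rescaled equation. Flux and energy estimates}\label{sec.est}

We set
$$
k=\frac{\sigma+2}{p-m}=\frac{\alpha}{\beta}, \quad \mu=mk, \quad q=\frac pm>1, \quad a=N-2-2\mu, \quad \lambda=\mu(a+\mu).
$$
Then $k(p-1)-\sigma=k(m-1)+2=1/\beta$, and the critical exponents enter only through
$$
p>p_F(\sigma)\iff k<N, \qquad p<p_S(\sigma)\iff a<0.
$$
The change of variables
\begin{equation}\label{scaling}
f(\xi;A)=Ah(r), \qquad r=A^{1/k}\xi, \qquad \eps=\beta A^{-1/\alpha},
\end{equation}
satisfies $\xi^kf=r^kh$ and turns \eqref{ODE}--\eqref{ic} into
\begin{equation}\label{IVP}
\begin{cases}
(h^m)''+\dfrac{N-1}{r}(h^m)'+\eps(kh+rh')+r^{\sigma}h^p=0,\\[2mm]
h(0)=1, \qquad \lim\limits_{r\to0}r^{N-1}(h^m)'(r)=0.
\end{cases}
\end{equation}
We also allow $\eps=0$, which corresponds to $A=\infty$. In terms of the \emph{flux}
\begin{equation}\label{M}
M(r):=r^{N-1}(h^m)'(r)+\eps r^Nh(r),
\end{equation}
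problem \eqref{IVP} reads $h(0)=1$, $M(0)=0$ and
\begin{equation}\label{dM}
M'=r^{N-1}h\left[\eps(N-k)-r^{\sigma}h^{p-1}\right].
\end{equation}

\subsection{The initial value problem}\label{sec.ivp}

\begin{lemma}\label{lem.ivp}
For each $\eps\geq0$, problem \eqref{IVP} has a unique maximal positive solution $h\in C([0,R))\cap C^2((0,R))$, where $R=R(\eps)\in(0,\infty]$. Moreover:
\begin{enumerate}
\item $h'<0$ on $(0,R)$, and $rh'(r)\to0$ as $r\to0$.
\item If $R<\infty$, then $h$, $(h^m)'$ and $M$ extend continuously to $r=R$, with $h(R)=0$ and $M(R)=R^{N-1}(h^m)'(R)\leq0$.
\item If $0<r<R(\eps_0)$, then $r<R(\eps)$ for $\eps$ near $\eps_0$, and $h(r)$, $M(r)$ are continuous in $\eps$ at $\eps_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{M} and \eqref{dM}, the problem is equivalent to the following equation for $v=h^m$:
$$
v(r)=1+\int_0^r\left(\tau^{1-N}\int_0^{\tau}\zeta^{N-1}\left[\eps(N-k)v^{1/m}-\zeta^{\sigma}v^q\right]d\zeta-\eps\tau v^{1/m}(\tau)\right)d\tau.
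$$
On $C([0,\delta];[1/2,3/2])$, the right-hand side differs from $1$ by $O(\delta^2+\delta^{\sigma+2})$ and has a Lipschitz constant of the same order, uniformly for bounded $\eps$. Here we use $\sigma>\max\{-2,-N\}$. For small $\delta$ there is thus a unique fixed point, which is continuous in $\eps$. The differential equation is regular as long as $r>0$ and $h>0$, so the standard theory gives the maximal solution and (3).

Differentiating the integral equation, we get
\begin{equation}\label{origin}
(h^m)'(r)=-\frac{\eps k}{N}r\,(1+o(1))-\frac{r^{\sigma+1}}{N+\sigma}(1+o(1)) \quad \text{as} \ r\to0.
\end{equation}
Hence $rh'\to0$, and $h'<0$ near the origin. At a first zero of $h'$ we would have $(h^m)''\geq0$, whereas \eqref{IVP} gives $(h^m)''<0$ there. This proves (1). If $R<\infty$, then $h$ has a limit at $R$ by (1), $M$ has a finite limit by \eqref{dM}, and so has $(h^m)'$ by \eqref{M}. Maximality forces $h(R)=0$, and (2) follows.
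\end{proof}

\noindent\textbf{Remark.} In our variables, the profiles of \cite{ISS26} are selected by $h(0)=1$, $h'(0)=0$ if $\sigma>0$, and by $h^m=1-r^{\sigma+2}/[(N+\sigma)(\sigma+2)]+o(r^{\sigma+2})$ as $r\to0$ if $\sigma<0$. By \eqref{origin}, our solution meets these conditions. Conversely, for a solution which meets them, \eqref{dM} shows that $M$ has a finite limit $c$ at $r=0$. If $c\neq0$, then $(h^m)'\sim cr^{1-N}$. This contradicts the boundedness of $h$ if $N\geq2$, and $h=1+o(r)$ if $N=1$. The two definitions therefore agree.

\subsection{The energy and two a priori bounds}

Let $s=\ln r$ and $w(s)=r^{\mu}h^m(r)$, and denote $d/ds$ by a dot. Since $\dot w/w=m(k+rh'/h)$, multiplying the equation in \eqref{IVP} by $r^{\mu+2}$ gives
\begin{equation}\label{EF}
\ddot w+\left(a+\frac{\eps}{m}r^2h^{1-m}\right)\dot w-\lambda w+w^q=0, \qquad -\infty<s<\ln R.
\end{equation}
By Lemma \ref{lem.ivp}(1), we have $\dot w<\mu w$, and $w,\dot w\to0$ as $s\to-\infty$. The \emph{energy}
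$$
E:=\frac{\dot w^2}{2}-\frac{\lambda w^2}{2}+\frac{w^{q+1}}{q+1}
$$
therefore satisfies
\begin{equation}\label{dE}
\dot E=-\left(a+\frac{\eps}{m}r^2h^{1-m}\right)\dot w^2, \qquad E(-\infty)=0.
\end{equation}
A variant of it bounds $w$, whatever the sign of $a$.

\begin{lemma}\label{lem.bound}
There is $G>0$, independent of $\eps\geq0$, such that $r^kh(r)\leq G$ on $(0,R)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\max\{\lambda,\mu^2\}$ and define $G$ by $G^{p-m}=(q+1)\Lambda/2$. Consider a maximal interval $(s_0,s_1)$ on which $\dot w>0$. As $\dot w<\mu w$ and $\lambda-a\mu=\mu^2$, Eq. \eqref{EF} gives
$$
\ddot w+w^q\leq\lambda w-a\dot w\leq\Lambda w \quad \text{on} \ (s_0,s_1).
$$
Thus $F:=\dot w^2/2-\Lambda w^2/2+w^{q+1}/(q+1)$ is non-increasing on $(s_0,s_1)$. If $s_0=-\infty$, then $F(s_0)=0$. Otherwise $\dot w(s_0)=0\leq\ddot w(s_0)$, so that $w^{q-1}(s_0)\leq\Lambda$ and $F(s_0)<0$. In both cases $F\leq0$ on $(s_0,s_1)$, which implies $w\leq G^m$ there. Hence $\dot w\leq0$ wherever $w>G^m$. Since $w(-\infty)=0$, the function $w=(r^kh)^m$ never exceeds $G^m$.
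\end{proof}

The second bound says that a solution with a very negative flux cannot stay positive.

\begin{lemma}\label{lem.flux}
If $R=\infty$, then for every $r>0$
\begin{equation}\label{lower}
M(r)\geq-(1+N\eps)(r+1)^{N-1}h(r).
\end{equation}
\end{lemma}

\begin{proof}
By the mean value theorem, there is $\tau\in(r,r+1)$ with $(h^m)'(\tau)\geq-h^m(r)\geq-h(r)$. Then $M(\tau)\geq-(r+1)^{N-1}h(r)$ by \eqref{M}. Since $h$ decreases, \eqref{dM} gives $M(\tau)-M(r)\leq N\eps(r+1)^{N-1}h(r)$. Subtracting, we obtain \eqref{lower}.
\end{proof}

\subsection{Behavior at infinity}

Let $\eps>0$. With $B=G^{p-1}$, Lemma \ref{lem.bound} yields
\begin{equation}\label{source}
r^{\sigma}h^{p-1}(r)\leq Br^{-1/\beta}, \qquad 0<r<R.
\end{equation}
By \eqref{dM}, the flux is then increasing for $r>r_{\eps}:=[B/(\eps(N-k))]^{\beta}$. We introduce the set
$$
\cS:=\{\eps>0: \ M(r)>0 \ \text{for some} \ r \ \text{with} \ r_{\eps}<r<R(\eps)\},
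$$
which is \emph{open} by Lemma \ref{lem.ivp}(3) and the continuity of $\eps\mapsto r_\eps$.

\begin{lemma}\label{lem.slow}
If $\eps\in\cS$, then $R=\infty$ and $r^kh(r)$ has a limit $L\in(0,\infty)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $r_1>r_\eps$ be such that $M(r_1)>0$. Then $M\geq M(r_1)$ on $[r_1,R)$, so $R=\infty$ by Lemma \ref{lem.ivp}(2). Since $h'<0$, we have
\begin{equation}\label{Mh}
0<r^{k-N}M(r)\leq\eps r^kh(r)\leq\eps G, \qquad r\geq r_1.
\end{equation}
Inserting \eqref{source} and $r^{N-1}h\geq M/(\eps r)$ into \eqref{dM}, we find
$$
\frac{M'}{M}\geq\frac{N-k}{r}-\frac{B}{\eps}r^{-1-1/\beta}, \qquad r\geq r_1.
$$
Hence $\ln(r^{k-N}M)-(\beta B/\eps)r^{-1/\beta}$ is non-decreasing, and it is bounded above by \eqref{Mh}. It follows that $r^{k-N}M\to\eps L$ for some $L\in(0,\infty)$, and \eqref{Mh} gives $\liminf_{r\to\infty}r^kh\geq L$.

The opposite inequality comes from the usual Tauberian argument for monotone functions. Fix $\theta\in(0,1)$. For large $r$, integrating \eqref{dM} over $(\theta r,r)$ gives
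$$
M(r)-M(\theta r)\geq\left[\eps(N-k)-B(\theta r)^{-1/\beta}\right]\frac{1-\theta^N}{N}\,r^Nh(r).
$$
We multiply by $r^{k-N}$ and let $r\to\infty$ to obtain
$$
\limsup_{r\to\infty}r^kh(r)\leq L\,\frac{N(1-\theta^{N-k})}{(N-k)(1-\theta^N)}.
$$
The right-hand side tends to $L$ as $\theta\to1$.
\end{proof}

\begin{lemma}\label{lem.fast}
If $\eps>0$, $\eps\notin\cS$ and $R=\infty$, then $m=1$ and $r^{N-k}e^{\eps r^2/2}h(r)$ has a limit in $(0,\infty)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For $r>r_\eps$ we have $M\leq0$, that is, $mh^{m-2}h'\leq-\eps r$. If $m>1$, an integration makes $h^{m-1}$ negative for large $r$, which is absurd. Thus $m=1$ and $\beta=1/2$. From \eqref{M}, \eqref{lower} and $M\leq0$ we deduce that, as $r\to\infty$,
\begin{equation}\label{logder}
\frac{h'}{h}=-\eps r+\frac{M}{r^{N-1}h}=-\eps r+O(1).
\end{equation}
Consequently, for every $j\in\real$,
\begin{equation}\label{powers}
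r^jh\to0, \qquad (r^jh)'=-\eps r^{j+1}h+O(r^jh).
\end{equation}
Let $D=M+(N-k)r^{N-2}h$. Then $D=O(r^{N-1}h)$, so $D\to0$. By \eqref{dM} and \eqref{source}, $M'=\eps(N-k)r^{N-1}h+O(r^{N-3}h)$. Hence \eqref{powers} with $j=N-2$ gives $D'=O(r^{N-2}h)$. By \eqref{powers} with $j=N-3$, there is then $C>0$ such that $|D'|\leq-C(r^{N-3}h)'$ for large $r$. Integrating over $(r,\infty)$, we get $|D|\leq Cr^{N-3}h$. This improves \eqref{logder} to
$$
\frac{h'}{h}=-\eps r-\frac{N-k}{r}+O(r^{-2}),
$$
and one more integration ends the proof.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

We shoot with respect to $\eps$. Two propositions describe the ends of the parameter range, and the first one is where the Sobolev exponent appears.

\begin{proposition}\label{prop.zero}
If $p<p_S(\sigma)$ and $\eps=0$, then $R<\infty$ and $M(R)<0$.
\end{proposition}

\begin{proof}
Suppose that $R=\infty$. Since $a<0$, \eqref{dE} shows that $E(s)=|a|\int_{-\infty}^s\dot w^2$ is positive and non-decreasing. By \eqref{EF} and \eqref{dE}, the function $\Psi=w\dot w+aw^2/2+2E/a$ satisfies
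$$
\dot\Psi=-\dot w^2+\lambda w^2-w^{q+1}\leq-2E\leq-2E(0)<0, \qquad s\geq0.
$$
Thus $\Psi\to-\infty$ as $s\to\infty$. But $0<w\leq G^m$ by Lemma \ref{lem.bound}, so the mean value theorem provides points $s_n\in(n,n+1)$ with $|\dot w(s_n)|\leq G^m$, and the sequence $\Psi(s_n)$ is bounded. This contradiction proves that $R<\infty$. Finally, $M(0)=0$ and $M'<0$ by \eqref{dM}, so $M(R)<0$.
\end{proof}

The second one uses the condition $p>p_F(\sigma)$, that is, $k<N$.

\begin{proposition}\label{prop.large}
Every sufficiently large $\eps$ belongs to $\cS$.
\end{proposition}

\begin{proof}
Since $h\leq1$ and $h'<0$, \eqref{IVP} gives $(r^{N-1}(h^m)')'\geq-r^{N-1}(\eps k+r^{\sigma})$. Integrating twice,
$$
h(r)\geq h^m(r)\geq1-\frac{\eps kr^2}{2N}-\frac{r^{\sigma+2}}{(N+\sigma)(\sigma+2)}, \qquad 0\leq r<R.
$$
Let $\rho=\eps^{-1/2}$. As $k<N$, for large $\eps$ we infer that $R>\rho$ and $h\geq1/2$ on $[0,\rho]$. Then \eqref{dM} gives, again for large $\eps$,
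$$
M(\rho)\geq\rho^{N-2}\left[\frac{N-k}{2N}-\frac{\rho^{\sigma+2}}{N+\sigma}\right]>0.
$$
For $r\in[\rho,R)$, we use $h\leq1$ if $r\leq1$ and \eqref{source} if $r\geq1$ to get
$$
r^{\sigma}h^{p-1}\leq\max\{\eps^{-\sigma/2},1,B\}.
$$
Since $\sigma>-2$, this is less than $\eps(N-k)$ for large $\eps$. By \eqref{dM}, $M\geq M(\rho)>0$ on $[\rho,R)$. Lemma \ref{lem.ivp}(2) now gives $R=\infty$, and so $\eps\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th.heat} and \ref{th.pme}]
By \eqref{scaling} and Lemma \ref{lem.slow}, the profile $f(\cdot;A)$ is positive and has the decay \eqref{slow1}, respectively \eqref{slow}, whenever $\beta A^{-1/\alpha}\in\cS$.

\medskip

\textbf{(a) Range $p_F(\sigma)<p<p_S(\sigma)$.} Proposition \ref{prop.large} allows us to define
$$
\eps^*:=\inf\{\eps>0: \ (\eps,\infty)\subset\cS\}\in[0,\infty).
$$
Every $\eps>\eps^*$ belongs to $\cS$, so the corresponding solution satisfies \eqref{lower}. From now on, $h$, $M$ and $R$ refer to $\eps=\eps^*$. Letting $\eps\searrow\eps^*$ and using Lemma \ref{lem.ivp}(3), we see that \eqref{lower} also holds for $\eps=\eps^*$ at each $r\in(0,R)$. Letting next $r\to R$ and using Lemma \ref{lem.ivp}(2), we conclude that
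\begin{equation}\label{contact}
\text{either} \quad R=\infty, \qquad \text{or} \quad R<\infty \ \text{ and } \ h(R)=(h^m)'(R)=M(R)=0.
\end{equation}
By Proposition \ref{prop.zero}, neither alternative holds for $\eps=0$. Hence $\eps^*>0$, and $\eps^*\notin\cS$ because $\cS$ is open. Set $A^*=(\beta/\eps^*)^{\alpha}$. The values $A\in(0,A^*)$ correspond to $\eps>\eps^*$, so their profiles decay algebraically.

If $m>1$, Lemma \ref{lem.fast} excludes the first alternative in \eqref{contact}. The second one is \eqref{compact}, with $\xi_0=(A^*)^{-1/k}R$.

If $m=1$, we regard \eqref{IVP} as a linear equation for $h$ whose coefficients, including $r^\sigma h^{p-1}$, are continuous up to $r=R$ when $R<\infty$. The second alternative would then force $h\equiv0$. Thus $R=\infty$ and Lemma \ref{lem.fast} applies. Since $\beta=1/2$ and $\alpha=k/2$, \eqref{scaling} gives $\eps^*r^2/2=\xi^2/4$, and \eqref{gauss} follows.

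\medskip

\textbf{(b) Range $p\geq p_S(\sigma)$.} Let $\eps>0$. Now $a\geq0$, so $E\leq0$ by \eqref{dE}, and hence $\dot w^2\leq\lambda w^2$. As $\dot w/w=m(k+rh'/h)$, there is $C>0$ such that $rh'/h\geq-C$, which means that $r^Ch(r)$ is non-decreasing on $(0,R)$. Therefore $h$ cannot vanish at a finite $R$, and it cannot have the Gaussian decay of Lemma \ref{lem.fast}. It follows that $\eps\in\cS$ for every $\eps>0$, which is item (2) of both theorems.
\end{proof}

\end{document}
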